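\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theodef}[theo]{Theorem-Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{(\mathcal S)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\Bh}{B^{(h)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1}}

\title{Itô formulas for multifractional Brownian motion\\ with an irregular Hurst function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebovits and Lévy Véhel proved a Wick-Itô formula for multifractional Brownian motion (mBm) when the Hurst function $h$ is $C^1$. Its later extensions to Gaussian processes require the variance $t^{2h(t)}$ to have bounded variation.

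We show that the integrals in this formula have a unique continuous extension to all Borel Hurst functions, and that the formula then holds in the space of Hida distributions with no regularity assumption on $h$. We also find the exact Hölder exponent $\beta$ of $h$ that makes every term square integrable. The condition is $\beta\ge\max(\frac12,1-\frac1{4\max h})$ for $C^{1,2}$ functions, $\beta\ge\min(\frac12,1-\min h)$ for $C^2$ functions of the space variable, and $\beta>\frac12(1+\max h)$ for the Tanaka formula. When the condition is violated, square integrability fails for a generic Hurst function.
\end{abstract}

\tableofcontents

\section{Background and Motivations}

Fractional Brownian motions (fBm) of all exponents $H\in(0,1)$ can be built from a single white noise. One obtains a centered Gaussian field $B(t,H)$, $t\ge0$, with covariance
\begin{equation}\label{cov}
\bE[B(s,H)B(t,K)]=\frac{c_{\theta/2}^2}{2c_Hc_K}\big(s^\theta+t^\theta-|t-s|^\theta\big),\qquad
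\theta:=H+K,\quad c_H^2:=\int_\bR\frac{|e^{i\xi}-1|^2}{|\xi|^{2H+1}}\,d\xi .
\end{equation}
Multifractional Brownian motion \cite{PL,BJR} lets the exponent depend on time. We work with the normalized harmonizable version used in \cite{LLV}.

\begin{defi}
Let $T>0$. A \emph{Hurst function} is a Borel map $h$ from $[0,T]$ into a compact subinterval of $(0,1)$. The associated mBm is $\Bh(t):=B(t,h(t))$. Its variance is $v_h(t):=t^{2h(t)}$.
\end{defi}

In particular, every continuous $h:[0,T]\to(0,1)$ is a Hurst function. Building on the white noise calculus for fBm \cite{EH,Ben03}, Lebovits and Lévy Véhel \cite{LLV} defined a Wick-Itô integral with respect to $\Bh$ for $h$ of class $C^1$, and proved the formula
\begin{multline}\label{ito}
f(T,\Bh(T))=f(0,0)+\int_0^T\partial_tf(t,\Bh(t))\,dt+\int_0^T\partial_xf(t,\Bh(t))\,d\Bh(t)\\
+\frac12\int_0^T\partial_x^2f(t,\Bh(t))\,dv_h(t).
\end{multline}
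Each term belongs to $(L^2)$ if $f\in C^{1,2}$ and its derivatives are $O(e^{\lambda x^2})$ with $4\lambda\max v_h<1$. They also gave versions for distributions and a Tanaka formula. Other derivations, which start from fBm, are in \cite{LLVH,BLLV}. Weighted local times and Tanaka formulas are studied further in \cite{BDM,Leb17}.

Formula \eqref{ito} is known for large classes of Gaussian processes \cite{AMN,KR,SV,Leb19}. The most general result we know is due to Bender \cite{Ben20}, and it allows jumps. All these results assume that the variance has bounded variation. For mBm this forces $h$ to have locally bounded variation on $(0,T]\setminus\{1\}$, which excludes every nowhere differentiable $h$. The recent rough path lift of mBm \cite{Nag} also assumes $h\in C^1$. It is therefore natural to ask whether \eqref{ito} holds for every mBm.

The answer depends on the space in which the formula is read. In the space $\cS^*$ of Hida distributions it is positive. Theorem \ref{main1} establishes \eqref{ito} for every Hurst function, with no differentiability of $f$ in $x$, and under the weaker growth condition $2\lambda\sup v_h<1$. In $(L^2)$ the answer is negative, and we determine what is needed in the Hölder scale. For a $\beta$-Hölder function $h$, all terms of \eqref{ito} are in $(L^2)$ under the following conditions (Theorems \ref{main2} and \ref{tanaka}).
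\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
function $f$ & condition on $\beta$\\ \hline
$f(t,x)$ of class $C^{1,2}$, as in \cite{LLV} & $\beta\ge\max\big(\frac12,\,1-\frac1{4\max h}\big)$\\
$f(x)$ of class $C^2$ & $\beta\ge\min\big(\frac12,\,1-\min h\big)$\\
$f(x)=|x-x_0|$ & $\beta>\frac12(1+\max h)$
\end{tabular}
\end{center}
Each condition is optimal, endpoint included, for every value of $\max h$ or $\min h$ (Theorem \ref{sharp}). For instance, the $(L^2)$ formula of \cite{LLV} holds for all $\frac34$-Hölder Hurst functions, and $\frac34$ cannot be lowered.

Several tools come from earlier work. Computing with $S$-transforms and the heat equation is the method of \cite{Ben03,LLV}. Integrating against a rough scalar path by means of a primitive goes back to Doss and Sussmann \cite{Doss,Sus}. Piecewise constant approximations of $h$ were used in \cite{LLVH}, and chaos expansions of fractional local times in \cite{CNT}. Our main estimate gains from decorrelation when a partition is refined, as the stochastic sewing lemma does \cite{Le,MP}. It uses no filtration, and is carried out on dyadic blocks of Wiener chaoses.

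Section \ref{s2} collects the white noise tools. Section \ref{s3} studies the correlation of the field and states the main estimate, which is proved in Appendix \ref{app}. The integrals are constructed in Section \ref{s4} and the Itô formulas are proved in Section \ref{s5}. Section \ref{s6} contains the Tanaka formula and the counterexamples. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\section{White noise theory}\label{s2}

\subsection{Hida distributions and S-transform}

We use the triple $\cS\subset(L^2)\subset\cS^*$ and the norms $|\cdot|_p$ on $\mathscr S(\bR)$, as in \cite{Kuo,LLV}. The $S$-transform of $\Phi\in\cS^*$ is $S\Phi(\eta):=\langle\!\langle\Phi,:\!e^{\langle\cdot,\eta\rangle}\!:\rangle\!\rangle$, where $\eta$ is a complex Schwartz function. It turns Wick products into ordinary products. We write $X\preceq Y$ if $|X|\le CY\exp(C|\eta|_p^2)$, with $C$ and $p$ independent of $\eta$ and of the other variables.

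\begin{theo}[{\cite[Theorems 8.2, 8.6 and 13.5]{Kuo}}]\label{kuo}
\begin{itemize}
\item[(i)] If $G(\eta)\preceq1$ and $z\mapsto G(z\eta+\eta')$ is entire for all $\eta,\eta'$, then $G$ is the $S$-transform of a unique element of $\cS^*$.
\item[(ii)] If $S\Phi_n\preceq1$ uniformly in $n$ and $S\Phi_n$ converges pointwise, then $\Phi_n$ converges in $\cS^*$.
\item[(iii)] If $S\Phi_t(\eta)$ is measurable in $t$ and $S\Phi_t\preceq L(t)$ with $L$ integrable, then $\int\Phi_t\,dt$ exists in $\cS^*$ and $S$ commutes with the integral.
\end{itemize}
\end{theo}

Let $\pi_n$ be the projection on the $n$th chaos. It is continuous on $\cS^*$, and $S(\pi_n\Phi)$ is the homogeneous part of degree $n$ of $S\Phi$. We extend the $(L^2)$ norm to $\cS^*$ by
\[
\|\Phi\|_0:=\sup\{|\langle\!\langle\Phi,\varphi\rangle\!\rangle|:\varphi\in\cS,\ \|\varphi\|_0\le1\}\in[0,\infty].
\]
This function is lower semicontinuous, it is finite exactly on $(L^2)$, and $\|\Phi\|_0^2=\sum_n\|\pi_n\Phi\|_0^2$.

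\subsection{Generalized functionals of the field}

The field is $B(t,H)=\langle\cdot,M_H\mathbf 1_{[0,t]}\rangle$, where $M_H$ is the Fourier multiplier $\sqrt{2\pi}\,c_H^{-1}|\xi|^{1/2-H}$. Put $v=v(t,H):=t^{2H}$ and
\[
g_\eta(t,H):=S[B(t,H)](\eta)=\frac1{\sqrt{2\pi}\,c_H}\int_0^t\int_\bR e^{is\xi}|\xi|^{1/2-H}\widehat\eta(\xi)\,d\xi\,ds .
\]
This function is smooth. Differentiating under the integral sign, and using the Cauchy-Schwarz inequality for the first bound, we get on $[0,T]\times[H_1,H_2]$, for any $[H_1,H_2]\subset(0,1)$ and some $p$,
\begin{equation}\label{g}
|g_\eta|^2\le v|\eta|_0^2,\qquad |\partial_tg_\eta|+|\partial_t\partial_Hg_\eta|\le C|\eta|_p,\qquad|\partial_Hg_\eta|\le Ct|\eta|_p .
\end{equation}
Let $\gamma_v$ be the centered Gaussian density of variance $v$, and set $u_F(v,z):=\int F(y)\gamma_v(y-z)\,dy$ for $z\in\mathbb C$. Then $\partial_vu_F=\frac12\partial_z^2u_F$.

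\begin{lem}\label{heat}
If $|F(x)|\le C_Fe^{\lambda x^2}$ and $2\lambda V<1$, then for $0<v\le V$ and $k\ge0$,
\[
|\partial_z^ku_F(v,z)|\le C_kC_F\,v^{-k/2}\exp(C|z|^2/v).
\]
\end{lem}
\begin{proof}
With $Z$ standard normal,
\begin{equation}\label{CM}
u_F(v,\sqrt v\,\zeta)=\bE\big[F(\sqrt vZ)e^{\zeta Z-\zeta^2/2}\big].
\end{equation}
Hölder's inequality, with an exponent $q>1$ such that $2q\lambda V<1$, gives the case $k=0$. Cauchy's estimates on the unit circle centered at $\zeta$ give the other cases.
\end{proof}

By \eqref{g} and Theorem \ref{kuo}, $\partial_z^ku_F(v,g_\eta(t,H))$ is the $S$-transform of a Hida distribution, denoted $F^{(k)}(B(t,H))$. It is the usual random variable if $F^{(k)}$ is a function with the growth above. It is the generalized functional of \cite{Ben03,LLV} if $F$ is tempered.

\subsection{Hermite coefficients}

Let $\psi_n$ be the orthonormal Hermite polynomials for $\gamma_1$, and $\varphi_n:=\psi_n\gamma_1$. Set
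\[
E_n(t,H):=\psi_n(t^{-H}B(t,H)),\qquad a_n(F,v):=v^{-1/2}\langle F,\varphi_n(\cdot/\sqrt v)\rangle .
\]
Then $\pi_nF(B(t,H))=a_n(F,v)E_n(t,H)$. The relations $\varphi_n'=-\sqrt{n+1}\,\varphi_{n+1}$ and $x\psi_n=\sqrt{n+1}\,\psi_{n+1}+\sqrt n\,\psi_{n-1}$ give
\begin{equation}\label{herm}
\begin{aligned}
\sqrt v\,a_n(F',v)&=\sqrt{n+1}\,a_{n+1}(F,v),\\
a_n(xF/\sqrt v,v)&=\sqrt{n+1}\,a_{n+1}(F,v)+\sqrt n\,a_{n-1}(F,v),\\
2v\,\partial_va_n(F,v)&=\sqrt{n+1}\,a_{n+1}(xF/\sqrt v,v)-a_n(F,v).
\end{aligned}
\end{equation}
We group the chaoses in blocks $\cB_0:=\{0,1,2,3\}$ and $\cB_j:=\{4^j,\dots,4^{j+1}-1\}$, $j\ge1$. We write
\[
\Pi_j:=\sum_{n\in\cB_j}\pi_n,\qquad [F]_{j,v}^2:=\sum_{n\in\cB_j}a_n(F,v)^2,\qquad \|F\|_{(v)}:=\|F\|_{L^2(\gamma_v)} .
\]
The next lemma, a Littlewood-Paley argument, makes Parseval's inequality uniform in the variance. It is what allows us to reach the endpoints in Theorem \ref{main2}.

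\begin{lem}\label{LP}
For all $W>0$ and $F\in L^2(\gamma_W)$, $\ \sum_j\sup_{W/2\le v\le W}[F]_{j,v}^2\le C\|F\|_{(W)}^2$, with $C$ universal.
\end{lem}
\begin{proof}
By scaling, take $W=1$. Then $\|\cdot\|_{(v)}\le2^{1/4}\|\cdot\|_{(1)}$. Write $F=\sum_iF_i$, with $F_i$ in the span of $\{\psi_n:n\in\cB_i\}$. We claim that
\[
[F_i]_{j,v}\le C2^{-|i-j|}\|F_i\|_{(1)} .
\]
This is clear for $i=j$. For $i<j$, the first line of \eqref{herm} gives $2^j[F_i]_{j,v}\le\|F_i'\|_{(v)}\le C2^i\|F_i\|_{(1)}$. For $i>j$, the identity $\sqrt n\,\psi_n=x\psi_{n-1}-\psi_{n-1}'$ shows that $F_i=xG-G'$ for a polynomial $G$ with $\|G\|_{(1)}\le2^{-i}\|F_i\|_{(1)}$. The first two lines of \eqref{herm} then give $[F_i]_{j,v}\le C2^j\|G\|_{(v)}$, which proves the claim. The lemma follows from Young's convolution inequality.
\end{proof}

\section{The correlation of the field}\label{s3}

\subsection{Pointwise estimates}

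Let $\rho$ be the correlation coefficient of $B(s,H)$ and $B(t,K)$. Then $\bE[E_n(s,H)E_n(t,K)]=\rho^n$, and different chaoses are orthogonal. Set $\kappa:=c_{\theta/2}^2/(c_Hc_K)$ and $d^2:=|t-s|^\theta+(H-K)^2$.

\begin{lem}\label{corr}
The correlation $\rho$ is invariant under $(s,t)\mapsto(\tau s,\tau t)$, $\tau>0$. For $(s,H)$ and $(t,K)$ in a compact subset of $(0,\infty)\times(0,1)$, we have $1-\kappa\asymp(H-K)^2$ and
\begin{gather}
1-\rho=1-\kappa+\kappa\frac{|t-s|^\theta}{2s^Ht^K}+O\big(|H-K||t-s|+|t-s|^2\big),\label{r1}\\
\rho\ge c,\qquad1-\rho\asymp d^2,\qquad\bE(B(s,H)-B(t,K))^2\asymp d^2,\label{r2}\\
|\partial_s\rho|+|\partial_t\rho|\le C\big(|t-s|^{\theta-1}+|H-K|\big),\qquad|\partial_s\partial_t\rho|\le C|t-s|^{\theta-2}\qquad(s\ne t).\label{r3}
\end{gather}
\end{lem}
\begin{proof}
The second derivative of $H\mapsto\ln c_H^2$ is the variance of $2\ln|\xi|$ under a probability density, so it is positive. Hence $1-\kappa\asymp(H-K)^2$. By \eqref{cov},
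\[
\rho=\kappa\Big(\rho_0-\frac{|t-s|^\theta}{2s^Ht^K}\Big),\qquad\rho_0:=\tfrac12(e^{Hy}+e^{-Ky}),\quad y:=\ln(t/s).
\]
This gives the invariance. Since $\rho_0=1$ at $y=0$ and $d\rho_0/dy=O(|H-K|+|y|)$, it also gives \eqref{r1} and \eqref{r3}.

As $\theta$ stays away from $2$, the error in \eqref{r1} is $o(d^2)$ when $|t-s|\to0$. Thus $1-\rho\asymp d^2$ for small $|t-s|$. For $s\ne t$ we have $\rho<1$, because the functions $(e^{is\xi}-1)|\xi|^{-H}$ and $(e^{it\xi}-1)|\xi|^{-K}$ have different zeros and so are not proportional. Also $\rho>0$, since $s^\theta+t^\theta>|t-s|^\theta$. Compactness yields the first two claims of \eqref{r2}. The third follows from the identity $\bE(B(s,H)-B(t,K))^2=(s^H-t^K)^2+2s^Ht^K(1-\rho)$.
\end{proof}

\subsection{Sums along a Hölder graph}

Let $h:[1,2]\to[H_1,H_2]\subset(0,1)$ satisfy $|h(t)-h(s)|\le L|t-s|^\beta$, with $0<\beta\le1$. Fix $r_0\in(0,\frac12]$ and consider the tube
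\[
\mathcal T:=\{(t,h(s)):s,t\in[1,2],\ |t-s|\le r_0\}.
\]
Let $N=4^j$, $\Lambda\in\{\sqrt N,N\}$ and $\tau>0$. Let $\alpha=(\alpha_n)_{n\in\cB_j}$ and $\partial_t\alpha$ be continuous on $\mathcal T$, and assume that their Euclidean norms satisfy
\begin{equation}\label{alpha}
|\alpha(t,H)|+\Lambda^{-1}|\partial_t\alpha(t,H)|\le\eps(t)\quad\text{on }\mathcal T,
\end{equation}
for some $\eps\in L^2([1,2])$. For a partition $\cP$ of $[1,2]$ into intervals $J=[a_J,b_J]$ of length at most $r_0$, set
\[
\Psi(t,H):=\sum_{n\in\cB_j}\alpha_n(t,H)E_n(\tau t,H),\qquad
\Sigma(\cP):=\sum_{J\in\cP}\int_{h(a_J)}^{h(b_J)}\Psi(b_J,H)\,dH .
\]
Two time scales govern these sums:
\[
\delta(t):=N^{-1/(2h(t))},\qquad\ell(t):=\min(\delta(t),1/\Lambda).
\]
The block decorrelates beyond the distance $\delta$, and $\Psi$ varies little in $t$ below the distance $\ell$.

\begin{prop}\label{key}
There are partitions $\cP_m$, with mesh tending to $0$, such that
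\[
\sup_m\|\Sigma(\cP_m)\|_0^2\le C\int_1^2\eps(t)^2\,\mathsf w(t)\,dt
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\beta\ge\frac12$ and $\mathsf w=\delta\,\ell^{2\beta-2}$;
\item[(ii)] $H_1>\frac12$ and $\mathsf w=N^{-1/2}\delta\,\ell^{\beta-2}$.
\end{itemize}
The constant $C$ depends only on $H_1,H_2,L,\beta$ and $r_0$.
\end{prop}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Stochastic integral with respect to mBm}\label{s4}

\subsection{Integration along a Borel graph}

Fix a Hurst function $h$, an interval $[H_1,H_2]\subset(0,1)$ containing its range, and $V>\sup v_h$. Put
\[
D:=\{(t,H)\in(0,T]\times[H_1,H_2]:t^{2H}\le V\}.
\]
A Borel function is \emph{admissible} if its graph, over the time interval considered, lies in $D$. Let $H_*:=H_2$ if $T\le1$, and $H_*:=H_1$ if $T>1$ (in which case $V>1$). Then $D$ contains the segment joining any of its points $(t,H)$ to $(t,H_*)$.

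Consider a differential form $\omega=P\,dt+Q\,dH$, with $P$, $Q$ and $\partial_tQ$ continuous on $D$. Let $\widetilde Q(t,H):=\int_{H_*}^HQ(t,K)\,dK$. For $0<a<b\le T$, define
\begin{equation}\label{line}
\mathcal I_{a,b}(\omega,h):=\widetilde Q(b,h(b))-\widetilde Q(a,h(a))+\int_a^b(P-\partial_t\widetilde Q)(t,h(t))\,dt .
\end{equation}
This expression is linear in $\omega$ and additive in the interval.

\begin{lem}\label{lineprop}
\begin{itemize}
\item[(i)] If $h$ is Lipschitz, then $\mathcal I_{a,b}(\omega,h)=\int_a^b\big(P(t,h(t))+Q(t,h(t))h'(t)\big)\,dt$.
\item[(ii)] If admissible functions $h_n$ converge to $h$ almost everywhere and at $a$ and $b$, then $\mathcal I_{a,b}(\omega,h_n)\to\mathcal I_{a,b}(\omega,h)$. There is always such a sequence of Lipschitz functions.
\item[(iii)] If $\omega=dU$, then $\mathcal I_{a,b}(\omega,h)=U(b,h(b))-U(a,h(a))$.
\item[(iv)] If $h$ is continuous, then $\mathcal I_{a,b}(\omega,h)$ is the limit, as the mesh of a partition $\cP$ of $[a,b]$ tends to $0$, of
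\begin{equation}\label{stair}
\sum_{J\in\cP}\Big(\int_JP(t,h(a_J))\,dt+\int_{h(a_J)}^{h(b_J)}Q(b_J,H)\,dH\Big).
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(i) Apply the chain rule to $\widetilde Q(t,h(t))$.

(ii) The convergence follows from dominated convergence. To construct $h_n$, approximate $h$ almost everywhere by Lipschitz functions that agree with it at $a$ and $b$. Then project their values at time $t$ on the interval $\{H:(t,H)\in D\}$, whose endpoints are Lipschitz on $[a,b]$.

(iii) Here $\widetilde Q(t,H)=U(t,H)-U(t,H_*)$, so the integrand in \eqref{line} is $\partial_tU(t,H_*)$.

(iv) Let $h^\cP$ be equal to $h(a_J)$ on each $[a_J,b_J)$ and to $h(b)$ at $b$. For a fine partition it is admissible, and \eqref{stair} equals $\mathcal I_{a,b}(\omega,h^\cP)$. Now use (ii).
\end{proof}

\subsection{The multifractional Wick-Itô integral}

Let $f:[0,T]\times\bR\to\bR$ be such that
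\begin{equation}\label{G}
f\text{ and }\partial_tf\text{ are continuous},\qquad|f|+|\partial_tf|\le C_fe^{\lambda x^2},\qquad2\lambda\sup v_h<1 .
\end{equation}
Choose $V$ with $2\lambda V<1$, and set $u(t,v,z):=u_{f(t,\cdot)}(v,z)$. Below, $u$ and its partial derivatives are evaluated at $(t,v(t,H),g_\eta(t,H))$. By Lemma \ref{heat} and \eqref{g},
\begin{equation}\label{ubound}
|\partial_z^ku|+|\partial_z^k\partial_tu|\preceq C_f\,v^{-k/2}\quad\text{on }D .
\end{equation}
Define the forms $\omega_1:=u_z\,dg_\eta$ and $\omega_2:=u_{zz}\,dv$ on $D$.

\begin{theodef}\label{integral}
For $0<a<b\le T$, there are Hida distributions
\[
\int_a^b\partial_xf(t,\Bh(t))\,d\Bh(t)\qquad\text{and}\qquad\cR_{a,b}(f,h)=\int_a^b\partial_x^2f(t,\Bh(t))\,dv_h(t)
\]
with $S$-transforms $\mathcal I_{a,b}(\omega_1,h)$ and $\mathcal I_{a,b}(\omega_2,h)$. For Lipschitz $h$ they are the integrals
\[
\int_a^b\partial_xf(t,\Bh(t))\diamond\frac{d\Bh}{dt}(t)\,dt\qquad\text{and}\qquad\int_a^b\partial_x^2f(t,\Bh(t))\,v_h'(t)\,dt
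\]
used in \cite{LLV}. They are the only extensions of these integrals that are continuous, with values in $\cS^*$, for the convergence of Lemma \ref{lineprop} (ii).
\end{theodef}
\begin{proof}
On the compact set $D\cap\{t\ge a\}$, the functions $P,Q,\partial_tQ$ attached to $\omega_1$ and $\omega_2$ are continuous, entire along complex lines in $\eta$, and $\preceq C_f$. So Theorem \ref{kuo} (i) applies to \eqref{line}. The remaining assertions follow from Lemma \ref{lineprop} (i), (ii) and Theorem \ref{kuo} (ii), (iii).
\end{proof}

By uniqueness, the integrals do not depend on the choice of $H_1$, $H_2$ and $V$.

\begin{rem}
Suppose that $h$ is continuous and that $\sum_J(h(b_J)-h(a_J))^2\to0$ along partitions whose mesh tends to $0$. This is the case if $h$ is $\beta$-Hölder with $\beta>\frac12$. Then the two integrals are the $\cS^*$-limits of the ordinary Riemann sums
\[
\sum_J\partial_xf(a_J,\Bh(a_J))\diamond\big(\Bh(b_J)-\Bh(a_J)\big),\qquad\sum_J\partial_x^2f(a_J,\Bh(a_J))\big(v_h(b_J)-v_h(a_J)\big).
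\]
Indeed, $u_z$ and $u_{zz}$ are $C^1$ in $(t,H)$. Hence the $S$-transform of each summand differs from the corresponding term of \eqref{stair} by a quantity $\preceq|J|^2+(h(b_J)-h(a_J))^2$.

At a jump of $h$, our integrals include the vertical segment of the graph. For this reason \eqref{ito} has no separate jump terms, unlike the formula of \cite{Ben20}.
\end{rem}

\section{Itô Formulas}\label{s5}

\subsection{Itô Formula in $\cS^*$ for every Hurst function}

\begin{theo}\label{main1}
Let $h$ be any Hurst function and let $f$ satisfy \eqref{G}. As $a\to0$, the two integrals over $[a,T]$ converge in $\cS^*$. Their limits define the integrals over $[0,T]$, and \eqref{ito} holds in $\cS^*$.

Moreover, each term of \eqref{ito} is continuous in $h$, for admissible functions converging almost everywhere and at $T$. For fixed $\lambda$, each term is linear in $f$ and tends to $0$ with $C_f$.
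\end{theo}
\begin{proof}
\step{1: the formula on $[a,T]$.} Let $U(t,H):=u(t,v(t,H),g_\eta(t,H))$, which is the $S$-transform of $f(t,B(t,H))$. The heat equation gives $dU=u_t\,dt+\omega_1+\frac12\omega_2$. By Lemma \ref{lineprop} (iii),
\begin{equation}\label{itoa}
U(T,h(T))-U(a,h(a))=\int_a^Tu_t|_{H=h(t)}\,dt+\mathcal I_{a,T}(\omega_1,h)+\tfrac12\mathcal I_{a,T}(\omega_2,h).
\end{equation}

\step{2: the limit $a\to0$.} For $\omega_1$ we have $P=u_z\partial_tg_\eta$, $Q=u_z\partial_Hg_\eta$ and
\[
\partial_tQ=\big(u_{zt}+\tfrac12u_{zzz}\,\partial_tv+u_{zz}\,\partial_tg_\eta\big)\partial_Hg_\eta+u_z\,\partial_t\partial_Hg_\eta .
\]
By \eqref{g} and \eqref{ubound}, $P\preceq C_ft^{-H}$, $Q\preceq C_ft^{1-H}$ and
\[
\partial_tQ\preceq C_f\big((t^{-H}+t^{-H-1}+t^{-2H})\,t+t^{-H}\big)\le CC_f\,t^{-H_2}.
\]
Since $H_2<1$, the integrand in \eqref{line} has an integrable majorant on $(0,T]$ that does not depend on $h$, and $\widetilde Q(a,h(a))\to0$. Thus $\mathcal I_{a,T}(\omega_1,h)$ converges and remains $\preceq C_f$.

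Next, $U$ and $u_t$ are $\preceq C_f$. At the point $(a,h(a))$ we have $v\to0$ and $g_\eta/\sqrt v=O(a^{1-H_2})$. So \eqref{CM} and dominated convergence give $U(a,h(a))\to f(0,0)$. By \eqref{itoa}, $\mathcal I_{a,T}(\omega_2,h)$ also converges and remains $\preceq C_f$. Theorem \ref{kuo} now gives \eqref{ito}. The same majorants give the continuity assertions.
\end{proof}

\begin{rem}
The growth condition is optimal: for constant $h$ and $f(x)=e^{\lambda x^2}$ with $2\lambda\max v_h=1$, the left-hand side of \eqref{ito} is not integrable. The stochastic integral is centered whenever it belongs to $(L^2)$, since its $S$-transform vanishes at $\eta=0$.
\end{rem}

\subsection{Itô Formula in $(L^2)$ for Hölder Hurst functions}

\begin{theo}\label{main2}
Let $h:[0,T]\to(0,1)$ be $\beta$-Hölder, $0<\beta\le1$. Let $f\in C^{1,2}([0,T]\times\bR)$ satisfy
\[
|f|+|\partial_tf|+|\partial_x^2f|\le Ce^{\lambda x^2},\qquad4\lambda\max v_h<1 .
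\]
Then every term of \eqref{ito} belongs to $(L^2)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\beta\ge\max\big(\frac12,1-\frac1{4\max h}\big)$;
\item[(b)] $f$ does not depend on $t$, and $\beta\ge\min\big(\frac12,1-\min h\big)$.
\end{itemize}
\end{theo}
\begin{proof}
Take $H_1=\min h$ and $H_2=\max h$. The random variables $f$, $f_t$ and $f_{xx}$, evaluated at $(t,\Bh(t))$, are bounded in $(L^2)$. By Theorem \ref{main1}, it is enough to show that $\cR_{0,T}(f,h)\in(L^2)$. We prove that $\|\cR_{\tau,2\tau}\|_0\le C\tau^{H_1}$ for $0<\tau\le T/2$. Summing over $\tau=2^{-i}T$ then gives the result.

\step{1: splitting.} Write $\cR_{\tau,2\tau}=\cR'+\cR''$ according to $dv=2Ht^{2H-1}dt+2v\ln t\,dH$. Then
\[
\cR'=\int_\tau^{2\tau}f_{xx}(t,\Bh(t))\,2h(t)t^{2h(t)-1}\,dt,\qquad\|\cR'\|_0\le C\tau^{2H_1}.
\]
By Lemma \ref{lineprop} (iv) and Theorem \ref{kuo} (ii), $\Pi_j\cR''$ is the $\cS^*$-limit of the sums $\Sigma(\cP)$ of Section \ref{s3}, for the function $h(\tau\,\cdot)$ and the coefficients
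\[
\alpha_n(t,H):=A_n(\tau t,H),\qquad A_n(t,H):=2v\ln t\;a_n(f_{xx}(t,\cdot),v).
\]
By lower semicontinuity, the bound of Proposition \ref{key} applies to $\|\Pi_j\cR''\|_0^2$, with a constant independent of $j$ and $\tau$.

\step{2: the coefficients.} Choose $q\in(1,\sqrt2]$ with $4\lambda q\max v_h<1$, and set $W=W(t):=q\,v_h(t)$. If $s,t\in[\tau,2\tau]$, $|t-s|\le r_0\tau$ and $H=h(s)$, then
\[
|\ln(v(t,H)/v_h(t))|\le C(r_0\tau)^\beta|\ln t|\le Cr_0^\beta .
\]
So we can fix $r_0$, independently of $\tau$, such that $W/2\le v\le W$ at all these points.

The three functions $F=f_{xx}(t,\cdot)$, $F=xf_{xx}(t,\cdot)/\sqrt W$ and $F=f_t(t,\cdot)$ satisfy $\|F\|_{(W)}\le C$, uniformly in $t$. Let $e_j(t)$ be the sum, over these three functions, of $\sup_{W/2\le v\le W}([F]_{j,v}+[F]_{j+1,v})$. Lemma \ref{LP} gives
\begin{equation}\label{ej}
\sum_je_j(t)^2\le C .
\end{equation}
By \eqref{herm}, $A_n=2\ln t\sqrt{(n+1)(n+2)}\,a_{n+2}(f(t,\cdot),v)$. Hence $A_n$ is $C^1$ in $t$, and
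\begin{multline}\label{dA}
t\,\partial_tA_n=2t\ln t\sqrt{(n+1)(n+2)}\,a_{n+2}(f_t,v)+2v\,a_n(f_{xx},v)\\
+2Hv\ln t\,\big(\sqrt{n+1}\,a_{n+1}(xf_{xx}/\sqrt v,v)+a_n(f_{xx},v)\big).
\end{multline}
Moreover $(t+v)(1+|\ln t|)\le C\tau^{H_1}$ on $[\tau,2\tau]$. Therefore \eqref{alpha} holds with $\eps(t)=C\tau^{H_1}e_j(\tau t)$. We may take $\Lambda=N$ in general, and $\Lambda=\sqrt N$ if $f_t=0$.

\step{3: the weight is at most $1$.} In case (a), use Proposition \ref{key} (i) with $\Lambda=N$. Then
\[
\mathsf w=\max\big(\delta^{2\beta-1},\,N^{2-2\beta-1/(2h)}\big)\le1 .
\]
In case (b), take $\Lambda=\sqrt N$, so that $\ell=\delta$. If $\beta\ge\frac12$, item (i) gives $\mathsf w=\delta^{2\beta-1}\le1$. Otherwise $H_1\ge1-\beta>\frac12$, and item (ii) gives $\mathsf w=N^{(1-\beta-h)/(2h)}\le1$.

In all cases, \eqref{ej} yields
\[
\|\cR''\|_0^2=\sum_j\|\Pi_j\cR''\|_0^2\le C\tau^{2H_1}\int_1^2\sum_je_j(\tau t)^2\,dt\le C\tau^{2H_1}.\qedhere
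\]
\end{proof}

\section{Tanaka formula and counterexamples}\label{s6}

\subsection{Tanaka formula}

\begin{theo}\label{tanaka}
For every Hurst function $h$ and every $x_0\in\bR$, the following equality holds in $\cS^*$:
\[
|\Bh(T)-x_0|=|x_0|+\int_0^T\operatorname{sign}(\Bh(t)-x_0)\,d\Bh(t)+\int_0^T\delta_{\{x_0\}}(\Bh(t))\,dv_h(t).
\]
If $h$ is $\beta$-Hölder with $\frac12(1+\max h)<\beta\le1$, both integrals belong to $(L^2)$. More generally, all terms of \eqref{ito} then belong to $(L^2)$ when $f=f(x)$ is continuous and $f''$ is a finite signed measure.
\end{theo}
\begin{proof}
Such a function $f$ grows at most linearly, so Theorem \ref{main1} applies and gives the formula. For the $(L^2)$ assertion we keep the notation of the previous proof.

The Fourier transform of $\varphi_n$ is $(-i\xi)^ne^{-\xi^2/2}/\sqrt{n!}$. By Stirling's formula, its $L^1$ norm and the maximum of its modulus are $O((n+1)^{-1/4})$. Its total variation is at most four times that maximum. Hence $(1+|y|)|\varphi_n(y)|\le C(n+1)^{-1/4}$ for all $y$, and
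\[
|a_n(f'',v)|+|a_n(xf''/\sqrt v,v)|\le Cv^{-1/2}(n+1)^{-1/4}.
\]
By \eqref{dA}, condition \eqref{alpha} holds with $\Lambda=\sqrt N$ and $\eps=C\tau^{H_1/2}N^{1/4}$. Proposition \ref{key} (i) and \eqref{r2} give respectively
\begin{align*}
\|\Pi_j\cR''\|_0^2&\le C\tau^{H_1}N^{\frac12-\frac{2\beta-1}{2H_2}},\\
\|\Pi_j\cR'\|_0^2&\le C\tau^{2H_1}N^{\frac12}\iint_{[1,2]^2}e^{-cN|t-s|^{2H_2}}\,ds\,dt\le C\tau^{2H_1}N^{\frac12-\frac1{2H_2}} .
\end{align*}
Both exponents of $N=4^j$ are negative. Summing over $j$ gives $\|\cR_{\tau,2\tau}\|_0\le C\tau^{H_1/2}$, which is summable over $\tau=2^{-i}T$.
\end{proof}

\subsection{Optimality of the three conditions}

For $0<\beta<1$, let $\mathfrak c^\beta$ be the closure of the Lipschitz functions on $[0,T]$ for the $\beta$-Hölder norm. For $H\in(0,1)$, set
\[
\mathcal H^+:=\{h\in\mathfrak c^\beta:h>0,\ \max h=H\},\qquad\mathcal H^-:=\{h\in\mathfrak c^\beta:h<1,\ \min h=H\}.
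\]
These are open subsets of complete metric spaces, hence Baire spaces. We say that a property is \emph{generic} if it holds on a dense $G_\delta$ set. The spaces $C_b^{1,2}$ and $C_b^2$ consist of the functions that are bounded together with the indicated derivatives.

\begin{theo}\label{sharp}
In each of the following cases, neither of the last two terms of \eqref{ito} belongs to $(L^2)$.
\begin{itemize}
\item[(a)] $\beta<\max(\frac12,1-\frac1{4H})$, $h$ is generic in $\mathcal H^+$, and $f$ is a suitable element of $C_b^{1,2}$, depending on $h$.
\item[(b)] $\beta<\min(\frac12,1-H)$, $h$ is generic in $\mathcal H^-$, and $f$ is a suitable element of $C_b^2$, depending on $h$.
\item[(c)] $\beta\le\frac12(1+H)$, $h$ is generic in $\mathcal H^+$, and $f(x)=|x|$.
\end{itemize}
\end{theo}
\begin{proof}
The other terms of \eqref{ito} belong to $(L^2)$, so it is enough to consider $\cR_{0,T}$.

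\step{1: reduction to a local perturbation.} According to the case, let $X$ be the Banach space $C_b^{1,2}$, the Banach space $C_b^2$, or the line spanned by $|x|$. Set
\[
\mathcal N(h):=\sup_{\|f\|_X\le1}\|\cR_{0,T}(f,h)\|_0 .
\]
By Theorem \ref{main1}, $\mathcal N$ is lower semicontinuous, and the linear forms $f\mapsto\langle\!\langle\cR_{0,T}(f,h),\varphi\rangle\!\rangle$ are continuous on $X$. If $\mathcal N(h)=\infty$, the uniform boundedness principle provides $f\in X$ with $\cR_{0,T}(f,h)\notin(L^2)$. By Baire's theorem, it remains to show that $\mathcal N$ is unbounded on every nonempty open subset $\mathcal O$ of $\mathcal H^\pm$.

The set $\mathcal O$ contains a Lipschitz function $h_1$, which takes the value $H$ at some point $t_*$. Define
\[
h_0(t):=h_1\big(t_*+\operatorname{sign}(t-t_*)(|t-t_*|-\epsilon)^+\big).
\]
The $\beta$-Hölder norm of $h_0-h_1$ is $O(\epsilon^{1-\beta})$, so $h_0\in\mathcal O$ for small $\epsilon$. Moreover $h_0=H$ on some interval $I=[t_0,t_1]\subset(0,T)\setminus\{1\}$ with $t_0<t_1$.

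We take $h=h_0\mp w\in\mathcal H^\pm$, where $w\ge0$ is Lipschitz, vanishes outside $(t_0,t_1)$, and has a small $\beta$-Hölder norm. The contribution of $[0,T]\setminus I$ to $\cR_{0,T}(f,h)$ does not depend on $w$. It is bounded in $(L^2)$ for $\|f\|_X\le1$: in cases (a) and (b) because $v_{h_0}$ has finite variation, and in case (c) by Theorem \ref{tanaka}. We must therefore make $\cR_I:=\int_If_{xx}(t,\Bh(t))v_h'(t)\,dt$ large in $(L^2)$. We may use complex-valued $f$. On $I$,
\begin{equation}\label{vprime}
v_h'=2v_h\,(h'\ln t+h/t),\qquad|\ln t|\asymp1 .
\end{equation}

We will also use the following remark. Let $0<\delta<1$, and assume that $\|w\|_\infty(1+|\ln\delta|)\le1$. Considering separately $|t-s|\le\delta$ and $|t-s|>\delta$, we find that on $I^2$
\begin{equation}\label{freeze}
1+\delta^{-2H}|t-s|^{h(s)+h(t)}\asymp1+(|t-s|/\delta)^{2H}.
\end{equation}
Put $k:=\delta^{-H}$ and $\mathcal E(s,t):=\bE\,e^{ik(\Bh(t)-\Bh(s))}$. By \eqref{r2} and \eqref{freeze},
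\begin{equation}\label{kernel}
c\,e^{-CY}\le\mathcal E(s,t)\le Ce^{-cY},\qquad Y:=(|t-s|/\delta)^{2H}+k^2(h(t)-h(s))^2 .
\end{equation}

\step{2: case (b), and case (a) with $H\le\frac12$.} Fix $\beta'$ with $\beta<\beta'<\min(\frac12,1-H)$. Cut $I$ into an even number of pieces of length $r$. Let $w$ be the triangular wave with slopes alternately $A$ and $-A$ on these pieces, where $A:=r^{\beta'-1}$. Its $\beta$-Hölder norm is $O(r^{\beta'-\beta})$. For small $r$, \eqref{vprime} shows that $|v_h'|\asymp A$ and that $v_h'$ has a constant sign on each piece.

Take $\delta=r/R$, where $R\ge1$ will be fixed, and $f(x)=k^{-2}e^{ikx}$. For $r$ small, depending on $R$, the bounds \eqref{kernel} hold with constants independent of $R$. Moreover $\|f\|_X\le C$ and
\[
\|\cR_I\|_0^2=\iint_{I^2}\mathcal E(s,t)\,v_h'(s)v_h'(t)\,ds\,dt .
\]
Let $\sigma:=\min(\delta,1/(Ak))$. If $s$ and $t$ lie in the same piece, the integrand is positive, and it is at least $cA^2$ when $|t-s|\le\sigma$. These pairs contribute at least $cA^2\sigma$. If $J$ is a piece and $s\notin J$, then \eqref{kernel} and $|h'|=A$ give
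\[
\int_J\mathcal E(s,t)\,dt\le C\sigma\exp\big(-c(\operatorname{dist}(s,J)/\delta)^{2H}\big).
\]
Integrate in $s$ and sum over the $|I|/r$ pieces. The remaining pairs contribute at most $CA^2\sigma/R$ in absolute value. Fixing $R$ large, we obtain
\[
\|\cR_I\|_0^2\ge cA^2\sigma\asymp\min\big(r^{2\beta'-1},r^{\beta'+H-1}\big)\longrightarrow\infty\qquad(r\to0).
\]

\step{3: case (a) with $H>\frac12$.} Fix $\beta'$ with $\max(\beta,\frac12)<\beta'<1-\frac1{4H}$, and use the same wave. Now take $\delta=r^{1/(2H)}$, so that $\delta\gg r$ and $k^2=1/r$. Choose a smooth function $\chi$ supported in $I$ such that $|\chi|\le1$, $|\chi'|\le C/r$, $\chi v_h'\ge0$, and $|\chi|=1$ on the middle half of each piece. Then $f(t,x)=k^{-2}\chi(t)e^{ikx}$ satisfies $\|f\|_X\le C$.

We have $k^2(h(t)-h(s))^2\le r^{2\beta'-1}\le1$ on $I^2$. By \eqref{kernel}, $\mathcal E(s,t)\ge c$ for $|t-s|\le\delta$. Since $\mathcal E>0$ everywhere,
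\[
\|\cR_I\|_0^2=\iint_{I^2}\mathcal E(s,t)\,(\chi v_h')(s)\,(\chi v_h')(t)\,ds\,dt\ge cA^2\delta=c\,r^{2\beta'-2+1/(2H)}\longrightarrow\infty .
\]

\step{4: case (c).} Let $\beta':=\frac12(1+H)\ge\beta$. Let $\phi\ge0$ be a $1$-periodic trigonometric polynomial with $\phi(0)=0$ and Fourier coefficients $\phi_l$. On $I$, take $w(t)=r^{\beta'}\phi((t-t_0)/r)$, with $|I|/r$ an integer. The $\beta$-Hölder norm of $w$ is at most $C$ times the $\beta'$-Hölder norm of $\phi$.

With $\rho$ evaluated at $(s,h(s))$ and $(t,h(t))$, and $b:=v_h'/\sqrt{v_h}$, the chaos expansion reads
\[
\|\cR_I\|_0^2=4\sum_n\varphi_n(0)^2Q_n,\qquad Q_n:=\iint_{I^2}\rho^n\,b(s)b(t)\,ds\,dt\ge0 .
\]
Let $r\to0$ and $nr^{2H}\to y>0$. By \eqref{vprime}, uniformly on $I$,
\[
b(t)=-2t^H\ln t\;r^{\beta'-1}\big(\phi'((t-t_0)/r)+o(1)\big).
\]
Substitute $s=t+r\xi$. Since $\beta'>H$, we have $n(h(t)-h(s))^2\to0$. So \eqref{r1} gives $\rho^n\to\exp(-y|\xi|^{2H}/(2t^{2H}))$, uniformly for bounded $\xi$. Also $\rho^n\le Ce^{-c|\xi|^{2H}}$, by \eqref{r2} and \eqref{freeze}. The periodic factor averages out in $t$, with mean
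\[
\int_0^1\phi'(z)\phi'(z+\xi)\,dz=\sum_l(2\pi l)^2|\phi_l|^2\cos(2\pi l\xi).
\]
As $2\beta'-1=H$, it follows that
\[
r^{-H}Q_n\longrightarrow\Theta(y):=\sum_l(2\pi l)^2|\phi_l|^2\int_I4t^{2H}(\ln t)^2\;G_{y/(2t^{2H})}(l)\,dt,
\]
where $G_y(l):=\int_\bR\cos(2\pi l\xi)e^{-y|\xi|^{2H}}d\xi$.

The function $G_y$ is a symmetric stable density, so it is nonnegative. By scaling, for $l\neq0$,
\[
\int_0^\infty y^{-1/2}G_y(l)\,dy=|l|^{H-1}\int_0^\infty y^{-1/2}G_y(1)\,dy ,
\]
and the last integral is not zero. Finally, $\varphi_n(0)^2\ge c(n+1)^{-1/2}$ for even $n$. Write the sum over even $n$ as the integral of a step function of $y=nr^{2H}$. Fatou's lemma gives
\[
\liminf_{r\to0}\|\cR_I\|_0^2\ge c\int_0^\infty y^{-1/2}\Theta(y)\,dy\ge c\sum_l|l|^{2\beta'}|\phi_l|^2,
\]
with $c$ independent of $\phi$. Now choose $\phi(z)=\epsilon\sum_{i=1}^M2^{-i\beta'}(1-\cos(2\pi2^iz))$. Its $\beta'$-Hölder norm is at most $C\epsilon$, uniformly in $M$, while the last sum equals $\epsilon^2M/2$. Taking $\epsilon$ small, then $M$ large, then $r$ small, ends the proof.
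\end{proof}

\section{Conclusion and future work}

The Itô and Tanaka formulas for mBm need no regularity of the Hurst function when they are read in $\cS^*$. Regularity is needed for the individual terms to be square integrable, and Theorems \ref{main2}, \ref{tanaka} and \ref{sharp} settle this question in the Hölder scale.

Two questions are not treated here. We do not characterize the individual functions $h$ for which the terms lie in $(L^2)$. Also, our integrals are built for integrands of the form $\partial_xf(t,\Bh(t))$, and differential equations driven by an irregular mBm would call for a larger class.

\appendix
\section{Proof of Proposition \ref{key}}\label{app}

Fix $\nu\in(0,1)$ with $\nu\le2H_1$. In case (ii), we also require $\nu>1-\beta$, which is possible because $2H_1>1$.

\step{1: the partitions.} Cut $[1,2]$ into $\lceil N^{1/4}\rceil$ equal intervals, called cells. On any three consecutive cells, the oscillation of $h$ is $O(N^{-\beta/4})$, hence $O(1/\ln(2N))$. On these cells, $\delta(t)$ and $\ell(t)$ are therefore comparable to constants, still denoted $\delta$ and $\ell$. Moreover $N\delta^{H+K}\asymp1$ for all values $H,K$ that $h$ takes there.

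Let $\ell_0$ be the value of $\ell$ at the left end of a cell. Since $r_0\ell_0\le\frac12N^{-1/2}$, we can divide the cell into equal intervals with length in $[r_0\ell_0/2,r_0\ell_0]$. This defines $\cP_0$. Let $\cP_{m+1}$ be obtained by bisecting each interval of $\cP_m$. For $J\in\cP_m$,
\[
|J|\asymp2^{-m}\ell,\qquad\Lambda|J|\le2^{-m},\qquad J\times h(J)\subset\mathcal T .
\]
Set $\eps_J^2:=|J|^{-1}\int_J\eps^2$. Integrating \eqref{alpha} over $J$ gives, for $t,t'\in J$ and $H\in h(J)$,
\begin{equation}\label{A1}
|\alpha(t,H)-\alpha(t',H)|\le2^{-m}\eps_J,\qquad|\alpha(t,H)|\le2\eps_J .
\end{equation}

\step{2: kernel bounds.} Let $n\in\cB_j$. Lemma \ref{corr} and the boundedness of $Nd^2e^{-cNd^2}$ give
\begin{gather*}
\rho^n\le Ce^{-cNd^2},\qquad|\partial_s\rho^n|\le C\big(N|t-s|^{\theta-1}+\sqrt N\big)e^{-cNd^2},\\
|\partial_s\partial_t\rho^n|\le CN|t-s|^{\theta-2}e^{-cNd^2}.
\end{gather*}
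Call $J,J'\in\cP_m$ \emph{near} if they lie in the same cell or in adjacent cells, and \emph{far} otherwise. Let $(s,H)\in J\times h(J)$ and $(t,K)\in J'\times h(J')$.

For a far pair, $Nd^2\ge\sqrt N/4$, so the three quantities above are at most $Ce^{-c\sqrt N}$. For a near pair, put $x:=|t-s|/\delta$ and $G:=e^{-cN(H-K)^2}$. Since $N|t-s|^\theta\asymp x^\theta$, $\theta\ge\nu$, $\nu<1$ and $\sqrt N\le C/\delta$, we get
\begin{equation}\label{A2}
\rho^n\le CG\,e^{-cx^\nu},\qquad|\partial_s\rho^n|\le CG\,\delta^{-1}x^{\nu-1},\qquad|\partial_s\partial_t\rho^n|\le CG\,\delta^{-2}x^{\nu-2}.
\end{equation}
For a near pair we also have
\begin{equation}\label{A3}
\int_{h(J)}\int_{h(J')}G\,dK\,dH\le C|J|^\beta\min(|J|^\beta,N^{-1/2}).
\end{equation}

\step{3: three sums.} Let $z_J$ be the midpoint of $J$. Then
\[
\Sigma(\cP_{m+1})-\Sigma(\cP_m)=\sum_{J\in\cP_m}\int_{h(a_J)}^{h(z_J)}\big(\Psi(z_J,H)-\Psi(b_J,H)\big)\,dH .
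\]
The integrand is $Z^1_J(H)+Z^2_J(H)$, where
\begin{align*}
Z^1_J(H)&:=\sum_n\big(\alpha_n(z_J,H)-\alpha_n(b_J,H)\big)E_n(\tau z_J,H),\\
Z^2_J(H)&:=\sum_n\alpha_n(b_J,H)\big(E_n(\tau z_J,H)-E_n(\tau b_J,H)\big).
\end{align*}
For $m=0$, also set $Z^0_J(H):=\Psi(b_J,H)$, which is the integrand of $\Sigma(\cP_0)$.

Thus we must estimate three sums of the form $\Xi=\sum_{J\in\cP_m}\int Z_J(H)\,dH$, with $Z$ equal to $Z^0$, $Z^1$ or $Z^2$, and each integral taken over a subinterval of $h(J)$. We claim that, in all three cases, near pairs satisfy
\begin{equation}\label{A4}
|\bE[Z_J(H)Z_{J'}(K)]|\le C\eps_J\eps_{J'}\,k(J,J')\,G,\qquad\sum_{J'\text{ near }J}k(J,J')\le C2^{-m\nu}\delta/\ell,
\end{equation}
for a kernel $k$ that is symmetric up to constants. To check this we use the orthogonality of the chaoses, the Cauchy-Schwarz inequality in $n$, and \eqref{A1}.

For $Z^0$, the first bound in \eqref{A2} gives $k=\exp(-c(|b_J-b_{J'}|/\delta)^\nu)$. Its sum over $J'$ is at most $C\delta/\ell$, because $\ell\le C\delta$.

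For $Z^1$, the same bound gives $k=4^{-m}\exp(-c(|z_J-z_{J'}|/\delta)^\nu)$. Its sum is at most $C2^{-m}\delta/\ell$.

For $Z^2$, we need the rectangular increment of $\rho^n$ over $[z_J,b_J]\times[z_{J'},b_{J'}]$. If $J$ and $J'$ are equal or adjacent, integrating the second bound in \eqref{A2} gives $k=(|J|/\delta)^\nu$. Otherwise, the third bound gives $k=|J|^2\delta^{-\nu}\operatorname{dist}(J,J')^{\nu-2}$. Since $\nu<1$, the sum over $J'$ is at most $C(|J|/\delta)^\nu\le C2^{-m\nu}$. This proves \eqref{A4}.

In the same way, far pairs satisfy, in all three cases,
\begin{equation}\label{A5}
|\bE[Z_J(H)Z_{J'}(K)]|\le C4^{-m}e^{-c\sqrt N}\eps_J\eps_{J'} .
\end{equation}

\step{4: conclusion.} By \eqref{A3}, \eqref{A4} and the inequality $2\eps_J\eps_{J'}\le\eps_J^2+\eps_{J'}^2$, the near pairs contribute to $\|\Xi\|_0^2$ at most
\[
C2^{-m\nu}\int_1^2\eps^2\,(2^{-m}\ell)^{\beta-1}\min\big((2^{-m}\ell)^\beta,N^{-1/2}\big)\,\frac\delta\ell\,dt .
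\]
In case (i), keep the first entry of the minimum. This gives $C2^{-m\nu}\int\eps^2\mathsf w$, because $2\beta\ge1$. In case (ii), keep the second entry. This gives $C2^{-m(\nu+\beta-1)}\int\eps^2\mathsf w$.

Both $\ell$ and $\mathsf w$ are bounded below by a fixed negative power of $N$. So, by \eqref{A5}, the far pairs contribute at most
\[
C4^{-m}e^{-c\sqrt N}\Big(\sum_J\eps_J|J|^\beta\Big)^2\le C4^{-m\beta}e^{-c\sqrt N}(\min\ell)^{2\beta-2}\int_1^2\eps^2\le C4^{-m\beta}\int_1^2\eps^2\,\mathsf w .
\]
We have shown that, for some $\nu'>0$,
\[
\|\Sigma(\cP_0)\|_0^2\le C\int_1^2\eps^2\,\mathsf w,\qquad\|\Sigma(\cP_{m+1})-\Sigma(\cP_m)\|_0^2\le C2^{-m\nu'}\int_1^2\eps^2\,\mathsf w .
\]
The proposition follows from the triangle inequality. \qed

\begin{thebibliography}{99}
\bibitem{AMN} E.~Alòs, O.~Mazet and D.~Nualart. Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.}, 29:766--801, 2001.
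\bibitem{BJR} A.~Benassi, S.~Jaffard and D.~Roux. Elliptic Gaussian random processes. \emph{Rev. Mat. Iberoamericana}, 13:19--90, 1997.
\bibitem{Ben03} C.~Bender. An Itô formula for generalized functionals of a fractional Brownian motion with arbitrary Hurst parameter. \emph{Stochastic Process. Appl.}, 104:81--106, 2003.
\bibitem{Ben20} C.~Bender. Itô's formula for Gaussian processes with stochastic discontinuities. \emph{Ann. Probab.}, 48:458--492, 2020.
\bibitem{BLLV} C.~Bender, J.~Lebovits and J.~Lévy Véhel. General transfer formula for stochastic integral with respect to multifractional Brownian motion. Preprint, 2022.
\bibitem{BDM} B.~Boufoussi, M.~Dozzi and R.~Marty. Local time and Tanaka formula for a Volterra-type multifractional Gaussian process. arXiv:1011.6139.
\bibitem{CNT} L.~Coutin, D.~Nualart and C.~A.~Tudor. Tanaka formula for the fractional Brownian motion. \emph{Stochastic Process. Appl.}, 94:301--315, 2001.
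\bibitem{Doss} H.~Doss. Liens entre équations différentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincaré Sect. B}, 13:99--125, 1977.
\bibitem{EH} R.~J.~Elliott and J.~van der Hoek. A general fractional white noise theory and applications to finance. \emph{Math. Finance}, 13:301--330, 2003.
\bibitem{KR} I.~Kruk and F.~Russo. Malliavin-Skorohod calculus and Paley-Wiener integral for covariance singular processes. arXiv:1011.6478.
\bibitem{Kuo} H.-H.~Kuo. \emph{White Noise Distribution Theory}. CRC Press, 1996.
\bibitem{Le} K.~Lê. A stochastic sewing lemma and applications. arXiv:1810.10500.
\bibitem{Leb19} J.~Lebovits. Stochastic calculus with respect to Gaussian processes. arXiv:1408.1020.
\bibitem{Leb17} J.~Lebovits. Local times of Gaussian processes. arXiv:1703.05006.
\bibitem{LLV} J.~Lebovits and J.~Lévy Véhel. White noise-based stochastic calculus with respect to multifractional Brownian motion. arXiv:1103.5291.
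\bibitem{LLVH} J.~Lebovits, J.~Lévy Véhel and E.~Herbin. Stochastic integration with respect to multifractional Brownian motion via tangent fractional Brownian motions. \emph{Stochastic Process. Appl.}, 124:678--708, 2014.
\bibitem{MP} T.~Matsuda and N.~Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. arXiv:2206.01686.
\bibitem{Nag} N.~Naganuma. Rough path lifts of multifractional Brownian motions. arXiv:2610.32201.
\bibitem{PL} R.~Peltier and J.~Lévy Véhel. Multifractional Brownian motion: definition and preliminary results. INRIA research report 2645, 1995.
\bibitem{SV} T.~Sottinen and L.~Viitasaari. Stochastic analysis of Gaussian processes via Fredholm representation. arXiv:1410.2230.
\bibitem{Sus} H.~J.~Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.}, 6:19--41, 1978.
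\end{thebibliography}

\end{document}
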